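\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\agl}{AGL}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\pgaml}{P\Gamma L}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Idempotent Regularity Property: How Far McAlister's Theorem Extends}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a permutation group on a set of $n$ points. McAlister proved that
$\langle G,e\rangle$ is a regular semigroup whenever $e$ is an idempotent of
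rank $n-1$. Ara\'ujo and Cameron asked which groups generate a regular
semigroup with every idempotent, or with every idempotent of a given rank $k$.

We prove the following. \emph{Suppose that $G$ moves at least $13$ points.
Then $\langle G,e\rangle$ is regular for all idempotents $e$ if and only if
$G$ is the symmetric or alternating group on the points it moves.} The bound
is best possible, since the Mathieu group $M_{12}$ has the property. For each
$k\ge6$, the idempotents of rank $k$ alone force the same conclusion once $G$
moves sufficiently many points. For an individual pair $(G,e)$, on the other
hand, deciding regularity is PSPACE-complete, even when $G$ is cyclic.
\end{abstract}

\section{Introduction}

In \cite{mca}, McAlister showed that any permutation group $G$ of degree $n$,
together with any idempotent transformation of rank $n-1$, generates a regular
semigroup. (A semigroup is \emph{regular} if for each element $x$ there is an
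element $y$ with $xyx=x$.) We say that $G$ has the \emph{$k$-idempotent
regularity property}, or $k$-ir for short, if $\langle G,e\rangle$ is regular
for every idempotent $e$ of rank $k$. We say that $G$ has the \emph{ir
property} if this holds for all $k$. Thus every group has $(n-1)$-ir.

This paper addresses a problem of Ara\'ujo and Cameron (see the problem lists
in \cite{ArCa,survey}): classify the groups which generate a regular semigroup
with every idempotent, or with every idempotent of rank $k$, and the pairs
$(G,e)$ which generate a regular semigroup.

Much is known when arbitrary transformations are allowed. Ara\'ujo, Mitchell
and Schneider~\cite{ams} proved that, if $\langle G,t\rangle$ is regular for
all $t$, then $G$ is symmetric or alternating or has degree at most $9$. The
maps of a given rank were treated in \cite{ArCa}, by means of the
$k$-universal transversal property. The maps with a given image were treated
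by Ara\'ujo, Bentz and Cameron~\cite{abc}, by means of the $k$-existential
transversal property. These results all start from the requirement that $t$
itself be regular. By a theorem of Levi, McAlister and McFadden~\cite{lmm},
this means that $G$ moves the image of $t$ to a transversal for its kernel.

For an idempotent that requirement is empty, since its image is already a
transversal for its kernel. So any obstruction must come from products of
lower rank. We find such products using the ``crammed'' partitions of
\cite{abc}, in which the points of a distinguished configuration are singleton
parts, so that every transversal contains the configuration. In
\cite[Section 7]{abc} they give non-regular elements for some particular
groups, among them $\agl(4,2)$ and $\pgaml(2,27)$. In the second section we
develop that argument into tests which apply to any permutation group. They
show that a group with the ir property, of degree at least $13$ and without
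fixed points, is $2$-homogeneous.

The third section contains the positive results. In Section~\ref{s:all} we
prove the main theorem. The \emph{support} of a group is the set of points
which it moves.

\begin{theorem}\label{t:all}
A permutation group whose support has at least $13$ points has the ir property
if and only if it is the symmetric or alternating group on its support.
\end{theorem}

The number $13$ cannot be lowered: the Mathieu group $M_{12}$ has the ir
property, although it does not occur in the classification of \cite{ams}. We
do not list all the groups with smaller support which have the property.

In Section~\ref{s:k} we show that a single rank suffices for large degrees.

\begin{theorem}\label{t:k}
For each $k\ge6$ there is a number $N(k)$ such that a permutation group whose
support has at least $N(k)$ points has the $k$-ir property if and only if it is
the symmetric or alternating group on its support.
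\end{theorem}

The corresponding statement is false for $k\le4$, and we leave $k=5$ open.
Both theorems use the classification of $2$-transitive groups, and hence the
classification of finite simple groups. Neither uses computer calculations.

Section~\ref{s:pairs} turns to pairs, and shows that no efficient description
of them should be expected.

\begin{theorem}\label{t:pairs}
Given a permutation $g$ and an idempotent $e$ on a finite set, it is
PSPACE-complete to decide whether $\langle g,e\rangle$ is regular.
\end{theorem}

The paper ends with some problems.

\section{The $k$-ir property}

Throughout, $G$ acts on the right on a set $\Omega$ of size $n$, and $G_U$
denotes the setwise stabiliser of $U$. We begin with a standard criterion
(compare \cite{lmm}).

\begin{lemma}\label{l:reg}
An element $x$ of a transformation monoid $S$ on $\Omega$ is regular if and
only if $\Omega xs$ is a transversal for the kernel of $x$, for some $s\in S$.
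\end{lemma}

\begin{proof}
If $xsx=x$, then $\Omega xs$ is a transversal. Conversely, if it is a
transversal, then $sx$ permutes $\Omega x$. So $x(sx)^m=x$ for some $m\ge1$.
\end{proof}

Fixed points can be ignored in proving that the property fails.

\begin{lemma}\label{l:support}
If $G$ has the $k$-ir property, then so does the group induced on its
support $X$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent of rank $k$ on $X$. Extend it to an idempotent $e'$ of
the same rank by sending $\Omega\setminus X$ to a point of $Xe$. Restriction to
$X$ maps $\langle G,e'\rangle$ homomorphically onto $\langle G^X,e\rangle$, and
homomorphic images of regular semigroups are regular.
\end{proof}

A \emph{copy} of a set $U$ is a member of its $G$-orbit. We call $U$
\emph{solitary} in $B$ if $U\subseteq B$ and $B$ contains no other copy of $U$.
A transformation is \emph{crammed on $U$} if each point of $U$ is a kernel
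class by itself.

\begin{lemma}\label{l:trap}
Let $U$ be solitary in $B$, and let $e$ be an idempotent with image $B$ which
is crammed on $U$. Suppose that $x\in\langle G,e\rangle$ is crammed on $U$, and
that $\Omega x=Ie$ for a set $I$ not containing $U$. Then $x$ is not regular.
\end{lemma}

\begin{proof}
Call a set \emph{free} if it contains no copy of $U$. If $J$ does not contain
$U$, then neither does $Je$; since $Je\subseteq B$, the set $Je$ is free. So
$\Omega x$ is free, and both $e$ and the elements of $G$ take free sets to free
sets. Hence $\Omega xs$ is free for all $s\in\langle G,e\rangle$. But every
transversal for the kernel of $x$ contains $U$.
\end{proof}

We give two ways of producing $e$ and $x$.

\begin{prop}\label{p:one}
Let $U$ be solitary in $B$, and put $\Sigma=B\setminus U$. Suppose that
$g\in G$ satisfies $Ug\ne U$ and
\[|Ug\setminus U|+\max(1,|\Sigma\cap\Sigma g|)\le|\Sigma|.\]
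Then $G$ does not have the $|B|$-ir property. In particular, this is so if
$|\Sigma|\ge2$, $|Ug\setminus U|=1$ and $\Sigma g\ne\Sigma$.
\end{prop}

\begin{proof}
Put $R=Ug\setminus U$. Let $\Sigma_0=\Sigma\cap\Sigma g$ if this set is
non-empty, and otherwise let $\Sigma_0$ consist of one point of
$\Sigma\setminus R$. In either case $R\cap\Sigma_0=\emptyset$ and
$|R|\le|\Sigma\setminus\Sigma_0|$.

Let $e$ fix $B$ pointwise. Define it on $R\setminus\Sigma$ so that it maps $R$
injectively into $\Sigma\setminus\Sigma_0$, and let it send all the remaining
points into $\Sigma_0$. Then $e$ is an idempotent with image $B$, crammed on
$U$, and it maps $\Sigma g\setminus U$ into $\Sigma_0$. It follows that no
point of $Ug$ has the same image under $e$ as another point of $Bg$. So $ege$
is crammed on $U$.

The image of $ege$ is $(Bg)e$, and the only copy of $U$ in $Bg$ is $Ug\ne U$.
By Lemma~\ref{l:trap}, $ege$ is not regular.
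\end{proof}

The second construction merges the points of $\Sigma$ first. It follows the
pattern used for $\pgaml(2,27)$ in \cite{abc}.

\begin{prop}\label{p:two}
Let $U$ be solitary in $B=U\cup\{a,b\}$, where $a,b$ are distinct points
outside $U$. Suppose that $a$ lies in a copy $U'$ of $U$ with
$|U'\setminus U|=2$, and that every orbit of $G_U$ on $\Omega\setminus U$ has
at least four points. Then $G$ does not have the $|B|$-ir property.
\end{prop}

\begin{proof}
At most a quarter of the elements of $G_U$ fix $b$, and at most a quarter map
$a$ to $b$. So we can choose $h\in G_U$ such that $b$ is not in
$A=\{a,ah,bh\}$.

Take $g\in G$ with $U'g=U$. Then $ag\in U$ and $|Ug\setminus U|=2$. After
multiplying $g$ on the right by an element of $G_U$, we may assume that
$Ug\setminus U\not\subseteq A$. Write $Ug\setminus U=\{p,q\}$ with $q\notin A$,
taking $q=b$ if $b$ is one of the two points.

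Let $e$ fix $B$ pointwise, send $q$ to $b$, and send all remaining points to
$a$. Then $ehe$ permutes $U$ and sends every other point to $a$. Also $ge$ is
injective on $U\cup\{a\}$, since $pe=a$, $qe=b$, and the other points of
$(U\cup\{a\})g$ lie in $U$. So $ehege$ is crammed on $U$. Its image is $Ie$,
where $I=(U\cup\{a\})g$ is a subset of $Bg$ and so does not contain $U$. Now
apply Lemma~\ref{l:trap}.
\end{proof}

Most applications go through one of the next two corollaries. Let $G$ be
transitive. We call a non-empty proper subset $\Delta$ of $\Omega$ a
\emph{flat} if
\begin{enumerate}\itemsep0pt
\item $|\Delta'\setminus\Delta|\ge4$ for every copy $\Delta'\ne\Delta$ of
$\Delta$;
\item $G_\Delta$ acts non-trivially on $\Delta$ and on
$\Omega\setminus\Delta$.
\end{enumerate}

\begin{cor}\label{c:flat}
A transitive group with a flat does not have the ir property.
\end{cor}

\begin{proof}
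A group is not the union of two proper subgroups, so some $g\in G_\Delta$ moves
both a point $z\in\Delta$ and a point $y\notin\Delta$. There are at least four
points outside $\Delta$. So we can choose a $2$-set $\Sigma$, disjoint from
$\Delta$, which contains $y$ but not $yg$. Put $U=\Delta\setminus\{z\}$. Then
$|Ug\setminus U|=1$ and $\Sigma g\ne\Sigma$.

If $Uh\subseteq U\cup\Sigma$, then
$\Delta h\setminus\Delta\subseteq\Sigma\cup\{zh\}$. This forces
$\Delta h=\Delta$, and then $Uh=U$. So $U$ is solitary in $U\cup\Sigma$, and
Proposition~\ref{p:one} applies.
\end{proof}

\begin{cor}\label{c:pair}
Let $G$ be transitive and $5\le k\le n-2$. If some $2$-set $U$ is solitary in a
$k$-set $B$, then $G$ does not have the $k$-ir property.
\end{cor}

\begin{proof}
Put $\Sigma=B\setminus U$ and $t=k-2$, and choose $g\in G$ at random. The mean
of $|\Sigma\cap\Sigma g|$ is $t^2/n$. So the probability that $Ug=U$ or
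$|\Sigma\cap\Sigma g|\ge t-1$ is at most
\[\frac2n+\frac{t^2}{(t-1)n}\le\frac{k+3/2}{n}<1.\]
Any other $g$ satisfies the hypothesis of Proposition~\ref{p:one}.
\end{proof}

Now we turn to the reduction to $2$-homogeneous groups.

\begin{prop}\label{p:intrans}
Suppose that $G$ has no fixed points and has the $k$-ir property, where
$3\le k\le n/2$. Then $G$ is transitive.
\end{prop}

\begin{proof}
Otherwise $G$ has an orbit $X$ with $|X|\le n/2$. As in Corollary~\ref{c:flat},
some $g\in G$ moves both a point $u\in X$ and a point $y\notin X$. Apply
Proposition~\ref{p:one} with $U=\{u\}$, taking for $\Sigma$ a $(k-1)$-subset of
$\Omega\setminus X$ which contains $y$ but not $yg$.
\end{proof}

\begin{prop}\label{p:2homog}
A transitive group of degree $n\ge13$ with the ir property is $2$-homogeneous.
\end{prop}

\begin{proof}
Suppose first that $G$ is imprimitive, with a block $\Delta$. The group
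$G_\Delta$ is larger than a point stabiliser, so it fixes no point. If
$|\Delta|\ge4$, then $\Delta$ is a flat. If not, there are at least four
blocks. Two points of one block are then solitary in the set obtained by adding
one point from each of three other blocks, and Corollary~\ref{c:pair} applies.
So $G$ is primitive.

If $G$ is not $2$-homogeneous, it preserves a graph $\Gamma$ which is neither
complete nor null. We claim that $\Gamma$ or its complement has an induced
subgraph $K_2+2K_1$ (an edge and two isolated vertices). Suppose not. Then
neither graph has an induced $K_4$ minus an edge.

One of the two graphs has valency at least $6$. In it, the neighbourhood of a
vertex is a disjoint union of cliques. As it has no induced $K_2+2K_1$, this
neighbourhood contains a triangle or has no edges. So we may assume that
$\Gamma$ has a maximal clique $Q$ with $|Q|\ge4$. A vertex outside $Q$ has at
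most one neighbour in $Q$. Hence any two such vertices have two common
non-neighbours in $Q$, and so must be adjacent. Thus the complement of $\Gamma$
is bipartite, contrary to primitivity. This proves the claim.

Let $U$ be the edge of the induced $K_2+2K_1$, and $\Sigma$ the pair of
isolated vertices, so that $U$ is solitary in $U\cup\Sigma$. Let $L$ be
generated by the elements $g$ with $|Ug\setminus U|=1$. The copies of $U$ are
the edges of a connected graph, so such elements exist, and it follows that
$G_U\le L$. The $L$-orbit of $U$ contains every edge meeting one of its
members, so it contains all the copies. Hence $L=G$. Some generator of $L$
therefore moves the set $\Sigma$, and Proposition~\ref{p:one} gives a
contradiction.
\end{proof}

\section{Some examples}

In this section we prove the sufficiency in Theorems~\ref{t:all}
and~\ref{t:k}, and examine their numerical hypotheses.

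\begin{prop}\label{p:sym}
Suppose that $G$ is transitive on the $j$-subsets of its support for every $j$.
Then $G$ has the ir property.
\end{prop}

\begin{proof}
Let $Y$ be the set of fixed points of $G$, let $e$ be an idempotent with image
$B$, and put $S=\langle G,e\rangle$. Multiplication by elements of $G$ does not
affect regularity, so it is enough to consider $x\in eSe$. Such an $x$ fixes
$B\cap Y$ pointwise, and its image $I$ lies in $B$. Thus $I\cap Y=B\cap Y$.
Since $x=ex$, every kernel class of $x$ meets $B$, and so the kernel has a
transversal $T$ with $B\cap Y\subseteq T\subseteq B$. Now $|I|=|T|$ and
$I\cap Y=T\cap Y$, so $Ig=T$ for some $g\in G$.
\end{proof}

For any $G$, an element of $\langle G,e\rangle$ with the same rank as $e$ is
regular, because its image and kernel are images under $G$ of those of $e$. So
a $(k-1)$-transitive group has the $k$-ir property. In particular, the groups
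$\pgl(2,q)$ show that Theorem~\ref{t:k} fails for $k\le4$.

\begin{theorem}
The Mathieu group $M_{12}$, of degree $12$, has the ir property.
\end{theorem}

\begin{proof}
The group $G=M_{12}$ is transitive on $j$-sets for $j\ne6$. It has two orbits
on $6$-sets, one of which consists of the blocks of the Steiner system
$S(5,6,12)$. The complement of a block is a block. So a $7$-set contains
exactly one block, and an $8$-set contains four blocks, which omit four
disjoint pairs and hence cover it.

Two blocks cannot differ in a single point, so every $6$-partition has a
transversal which is not a block. Suppose that $e$ is an idempotent with image
$B$, and that $x\in\langle G,e\rangle$ is not regular. By Lemma~\ref{l:reg},
$x$ has rank $6$ and its image is a block. The same lemma gives:
\begin{quote}
$(*)$ if $e$ is injective on a block, then it maps that block to a block.
\end{quote}
Indeed, otherwise some element of $GeG$ would carry $\Omega x$ to a transversal
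for the kernel of $x$. By the remark before the theorem, $7\le|B|\le11$.

\paragraph{Case 1:} $|B|\ge8$. Take $p\notin B$. The set
$(B\setminus\{pe\})\cup\{p\}$ contains a block through $p$. The map $e$ is
injective on this block and changes exactly one of its points, contrary to
$(*)$.

\paragraph{Case 2:} $|B|=7$. Write $B=\Lambda\cup\{b\}$, where $\Lambda$ is a
block. Each transversal for the kernel of $e$ contains a block, which is mapped
to $\Lambda$ by $(*)$. So every transversal for the six classes mapped into
$\Lambda$ is a block, and these classes must be singletons.

Write $x$ as a product of generators, and follow the image from left to right.
When its size drops from $7$ to $6$, the new image contains $b$, since only six
points are mapped into $\Lambda$. So it is not a block. It never becomes a
block afterwards, since the only $6$-set mapped by $e$ onto a block is
$\Lambda$. This contradicts the fact that $\Omega x$ is a block.
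\end{proof}

\section{The ir property for $n\ge13$}\label{s:all}

In this section we prove Theorem~\ref{t:all}. Sufficiency is
Proposition~\ref{p:sym}. For necessity, by Lemma~\ref{l:support} and
Propositions~\ref{p:intrans} and~\ref{p:2homog}, we may assume that $G$ is
$2$-homogeneous of degree $n\ge13$. We suppose that $G$ does not contain $A_n$,
and show that it fails the ir property.

A $2$-homogeneous group which is not $2$-transitive is affine~\cite{kantor}.
The $2$-transitive groups, and the geometries they preserve, are described in
\cite[Chapter 7]{cameron} and \cite[Section 7.7]{dm}. The five cases below
cover all those of degree at least $13$. For most of them we exhibit a flat and
use Corollary~\ref{c:flat}.

\paragraph{Case 1:} $G$ is affine of degree $p^d$, with $p$ prime and $d\ge2$.
Let $\Delta$ be a hyperplane over $\GF(p)$. Any other hyperplane has at least
$p^{d-1}-p^{d-2}$ points outside $\Delta$, and this number is at least $4$
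since $p^d\ge13$. A non-identity translation preserving $\Delta$ moves every
point. So $\Delta$ is a flat.

\paragraph{Case 2:} $G$ is $\psl(3,3)$, or is a unitary or Ree group of degree
$q^3+1$ with $q\ge3$ (including $\pgaml(2,8)$ of degree $28$). Then $G$
preserves a projective plane or unital, in which two points lie on a unique
line and lines have at least four points.

Take a line $\Delta$ and a point $z\in\Delta$. Let $U=\Delta\setminus\{z\}$,
and let $\Sigma$ consist of two points, other than $z$, on a second line
through $z$. Any three collinear points of $U\cup\Sigma$ lie in $U$, so $U$ is
solitary. By $2$-transitivity some $g\in G_\Delta$ moves $z$. Then
$|Ug\setminus U|=1$. Also $\Sigma g\ne\Sigma$, since the line through
$\Sigma g$ meets $\Delta$ in $zg$. So Proposition~\ref{p:one} applies.

\paragraph{Case 3:} $G$ has one of the socles in the following table. It
preserves the family of sets shown, and the last column is a lower bound for
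$|\Delta'\setminus\Delta|$ over distinct members of the family.

\begin{center}
\begin{tabular}{lll}
Socle & Family & Bound\\\hline
$\psl(d,q)$, $d\ge3$, $q^{d-2}\ge4$ & hyperplanes & $q^{d-2}$\\
$A_7$ ($n=15$) & planes of $\PG(3,2)$ & $4$\\
$M_{22}$, $M_{23}$, $M_{24}$ & blocks of the Steiner system & $4$\\
$\mathrm{HS}$ ($n=176$) & blocks of a $2$-$(176,50,14)$ design & $36$\\
$\mathrm{Co}_3$ ($n=276$) & minimum weight codewords & $50$\\
$\Sz(q)$, $q\ge8$ & circles of the inversive plane & $q-1$
\end{tabular}
\end{center}

For $\mathrm{Co}_3$ we use the invariant binary linear code of minimum weight
$100$ constructed in \cite{hppt}. The stabiliser of a word of this weight is
$\mathrm{HS}$, with orbits of sizes $100$ and $176$. In every row but the last,
$G_\Delta$ is transitive on $\Delta$ and on its complement, so $\Delta$ is a
flat. An involution in $\Sz(q)$ fixes exactly one point. It preserves the
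circle through this point and one of its $2$-cycles, and that circle is a flat.

\paragraph{Case 4:} $G=\Sp(2d,2)$ with $d\ge3$. Here $\Omega$ is the set of
quadratic forms of one type which polarise to the symplectic form on
$V=\GF(2)^{2d}$. For $v\ne0$ put $\Delta_v=\{Q\in\Omega:Q(v)=0\}$. These sets
are permuted by $G$.

Distinct non-zero vectors $v,w$ lie in a non-degenerate $4$-space $W$. On $W$
there are four quadratic forms with the given polarisation which satisfy
$Q(v)=1$ and $Q(w)=0$. Each extends to a member of $\Omega$, because $W^\perp$
carries forms of both types. So $|\Delta_w\setminus\Delta_v|\ge4$.

The transvection with centre $w$ moves precisely the points of $\Delta_w$, and
it preserves $\Delta_v$ if $w\in v^\perp$. Taking first $w=v$ and then another
non-zero $w\in v^\perp$, we see that $\Delta_v$ is a flat.

\paragraph{Case 5:} $\psl(2,q)\le G\le\pgaml(2,q)$ with $n=q+1$, or
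$G\le\agl(1,q)$ with $n=q$ prime. In both cases $q\ge13$.

\subparagraph{Case 5(a):} $q$ is odd, with $q\ge27$ in the projective case and
$q\ge17$ in the affine case. Let $\Delta$ be the set of non-zero squares. It is
preserved by field automorphisms, and by the multiplications by squares, which
belong to $G$ and move points both inside and outside $\Delta$.

Let $\chi$ be the quadratic character. Then $\Delta$ is the set of points of
the projective line where $\chi(XY)=1$. A copy $\Delta'$ is the set where
$\chi(F)=1$, for a binary quadratic form $F$ with two distinct zeros. Every
point with $\chi(XYF)=-1$ lies in the symmetric difference of $\Delta$ and
$\Delta'$, which has size $2|\Delta'\setminus\Delta|$. Let $s$ be the sum of
$\chi(XYF)$ over the projective line.

If $F$ has the same zeros as $XY$, then $\Delta'$ is equal to $\Delta$ or
disjoint from it. If they have one common zero, then $s$ has $q-2$ non-zero
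terms and $s=\pm1$, so $|\Delta'\setminus\Delta|\ge(q-3)/4>3$. If they have no
common zero, which happens only in the projective case, then $s$ has $q-3$
non-zero terms and $|s|\le2\sqrt q$ by Hasse's theorem. So
\[|\Delta'\setminus\Delta|\ge(q-3-2\sqrt q)/4>3.\]
Thus $\Delta$ is a flat.

\subparagraph{Case 5(b):} $q\ge32$ is even. Let $\Delta$ be the set of elements
of absolute trace $0$. It is preserved by field automorphisms and by its own
translations. A copy $\Delta'$ is the inverse image of $\Delta$ under some
$M\in\pgl(2,q)$. If $M$ fixes $\infty$, then $\Delta'$ is an affine hyperplane
over $\GF(2)$, so $\Delta'=\Delta$ or $|\Delta'\setminus\Delta|\ge q/4$.
Otherwise $M(x)=a+b/(x+c)$ with $b\ne0$. The sum
$\sum_{x\ne c}(-1)^{\Tr(x+M(x))}$ is then a Kloosterman sum up to sign, and has
absolute value at most $2\sqrt q$ by \cite[Theorem 5.45]{ln}. Hence
$|\Delta'\setminus\Delta|\ge(q-1-2\sqrt q)/4>3$, and again $\Delta$ is a flat.

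\medskip

We are left with $\agl(1,13)$ and the projective groups with
$q\in\{13,16,17,19,23,25\}$.

\subparagraph{Case 5(c):} $q=25$ or $q=16$. The images of
$\Delta=\PG(1,\sqrt q)$ under $\pgaml(2,q)$ are the circles of an inversive
plane, so three points lie on a unique circle. For $q=25$, circles have six
points, and the map $x\mapsto x+1$ shows that $\Delta$ is a flat.

For $q=16$, let $U=\Delta\setminus\{0\}$ and $\Sigma=\{b,b^4\}$, where
$b\notin\GF(4)$. A circle other than $\Delta$ with four points in $U\cup\Sigma$
would contain $\Sigma$ and exactly two points of $\Delta$. The involution
$x\mapsto x^4$ would preserve it and fix exactly two of its five points, which
is impossible. So $U$ is solitary. Apply Proposition~\ref{p:one}, with $g$ the
translation by an element of $\GF(4)\setminus\{0,b+b^4\}$.

\subparagraph{Case 5(d):} $q=17$, $19$ or $23$. We apply
Proposition~\ref{p:one} with the following data. In each row $g\in\psl(2,q)$,
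$|Ug\setminus U|=1$ and $\Sigma g\ne\Sigma$.
\[\begin{array}{cccc}
q&U&\Sigma&g\\\hline
17&\{0,\pm1,\pm4\}&\{\pm6\}&x\mapsto-1/x\\
19&\{\infty,0,\pm1\}&\{4,14\}&x\mapsto x+1\\
23&\{\infty,0,\pm1\}&\{4,10\}&x\mapsto x+1
\end{array}\]
We must check that $U$ is solitary in $B=U\cup\Sigma$. Two pairs $\{a,b\}$ and
$\{c,d\}$ are \emph{harmonic} if $2(ab+cd)=(a+b)(c+d)$, which for $d=\infty$
reads $2c=a+b$. A $4$-set is harmonic if it splits into two such pairs. This
property is preserved by $\pgl(2,q)$.

For $q=19$ and $q=23$ the set $U$ is harmonic. The points outside $U$ which
complete three points of $U$ to a harmonic set are $\pm2$, $\pm3$, $\pm1/2$ and
$\pm1/3$, and none of them is in $\Sigma$. For $q=19$, the points completing
$\{\infty\}\cup\Sigma$ are $5,9,13$, and those completing $\{0\}\cup\Sigma$ are
$2,15,16$. For $q=23$ they are $7,16,21$ and $3,9,14$ respectively. None of
these is in $U$, and in neither case is $\{\pm1\}\cup\Sigma$ harmonic. So $U$
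is the only harmonic subset of $B$.

For $q=17$, the \emph{poles} of a harmonic set are the points of the unique
pair which is harmonic to both of its pairs. The set $\{\pm1,\pm4\}$ is
harmonic with poles $0$ and $\infty$, so every copy of $U$ consists of a
harmonic set and one of its poles. The other harmonic subsets of $B$ are
$\pm\{0,1,-1,6\}$ and $\pm\{1,-1,4,6\}$. Their poles are $\pm\{2,12\}$ and
$\pm\{7,15\}$, none of which lies in $B$.

\subparagraph{Case 5(e):} $q=13$. In the affine case, $2$-homogeneity forces
$G=\agl(1,13)$. Take $U=\{1,3,9\}$ and $\Sigma=\{2,10\}$. Every copy
$\{a,b,c\}$ of $U$ satisfies $a^2+b^2+c^2=ab+bc+ca$. The points outside $U$
which complete a pair from $U$ to such a triple are $7,8,11$, and those
completing $\Sigma$ are $4,8$. So $U$ is solitary in $U\cup\Sigma$, and
Proposition~\ref{p:one} applies with $g:x\mapsto4-x$.

In the projective case, take $U=\{\infty,0,\pm1,\pm5\}$. Its stabiliser in
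$\pgl(2,13)$ is a group $S_4$, generated by $x\mapsto5x$ and
$x\mapsto(1+x)/(1-x)$. This group acts on $U$ as on the vertices of an
octahedron, and is transitive on the other eight points. Since $5$ is not a
square, it is not contained in $\psl(2,13)$. So the copies of $U$ are the same
for both choices of $G$, and the orbits of $G_U$ outside $U$ have at least four
points.

The group $S_4$ has two orbits on the $4$-subsets of $U$. One consists of three
harmonic sets. These have stabilisers of order $8$ both in $S_4$ and in
$\pgl(2,13)$, so each lies in just one copy of $U$. The other consists of
twelve sets with cross ratio $5$. These have stabilisers of order $2$ in $S_4$
and $4$ in $\pgl(2,13)$, so each lies in two copies. Every $5$-subset of $U$
contains a harmonic set. Hence no copy meets $U$ in exactly five points, and
twelve copies $U'$ meet it in four.

The pairs $U'\setminus U$ thus form a regular graph on eight vertices, of
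valency between $1$ and $3$. Two non-adjacent vertices $a,b$ satisfy the
hypotheses of Proposition~\ref{p:two}. This completes the proof of
Theorem~\ref{t:all}.\qed

\section{The $k$-ir property for $k\ge6$}\label{s:k}

The ranks used in the last section grow with $n$. To prove Theorem~\ref{t:k} we
need solitary sets of bounded size. We begin with a preliminary result.

\begin{lemma}\label{l:arc}
Let $H$ be primitive of degree $m$, and $0<u<m$. Then there are a $u$-set $U$
and an element $g\in H$ with $|Ug\setminus U|=1$.
\end{lemma}

\begin{proof}
If $H$ is regular, it is generated by an $m$-cycle, and we take $u$ consecutive
points. Otherwise choose $g$ of prime order $p$ with $f\ge1$ fixed points. The
number of points of a $u$-set which are moved by $g$ can be any integer from
$\max(0,u-f)$ to $\min(u,m-f)$. This range contains two consecutive integers,
one of which is not divisible by $p$. So we can form $U$ from fixed points,
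whole cycles, and a non-empty proper arc of one further cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:k}]
Sufficiency is Proposition~\ref{p:sym}. For necessity, by
Lemma~\ref{l:support} and Proposition~\ref{p:intrans}, we may assume that $G$
is transitive, with $n$ large in terms of $k$. We suppose that $G$ does not
contain $A_n$, and show that it fails $k$-ir.

\paragraph{Case 1:} $G$ is imprimitive. Let $\Delta$ be a minimal non-trivial
block. If $\Delta$ has at least $k-1$ copies, take two points of $\Delta$ and
one point from each of $k-2$ other blocks, and apply Corollary~\ref{c:pair}.

Otherwise $|\Delta|\ge k$. The group $G_\Delta$ is primitive on $\Delta$, so
Lemma~\ref{l:arc} gives a $(k-2)$-set $U\subset\Delta$ and an element
$g\in G_\Delta$ with $|Ug\setminus U|=1$. We may assume that $g$ moves a point
outside $\Delta$: if it does not, multiply it by a conjugate supported on
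another block. Choose a $2$-set $\Sigma$ outside $\Delta$ with
$\Sigma g\ne\Sigma$. Every copy of $U$ lies in a block, so $U$ is solitary in
$U\cup\Sigma$, and Proposition~\ref{p:one} applies.

\paragraph{Case 2:} $G$ is primitive but not $2$-homogeneous. Put $t=k-2$. By
Corollary~\ref{c:pair}, it is enough to find an induced $K_2+tK_1$ in some
$G$-invariant graph. By Ramsey's theorem there is an invariant graph $\Gamma$,
neither complete nor null, with a maximal clique $Q$ of size $m\ge2k^2$. Let
$d$ be its valency.

Suppose that a vertex outside $Q$ has $t$ neighbours in $Q$. Together with
these and a non-neighbour in $Q$, it induces $K_2+tK_1$ in the complement of
$\Gamma$. So we may assume that there is no such vertex. Counting the edges
leaving $Q$ gives $m(d+1-m)\le tn$, whence $d+1\le m+n/(2k)$.

If $m\le n/(2k)$, then $k(d+1)\le n$. Starting from any edge of $\Gamma$, we
can then add $t$ isolated vertices greedily.

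Suppose that $m>n/(2k)$. Distinct copies of $Q$ meet in fewer than $t$ points,
so $4k$ of them would cover at least $2n-\binom{4k}{2}t>n$ points. Hence $Q$
has fewer than $4k$ copies. By primitivity, distinct points lie in distinct
sets of copies, so $n\le2^{4k}$. This is false for large $n$.

\paragraph{Case 3:} $G$ is $2$-homogeneous. Every non-identity element of $G$
moves at least $n/4$ points. This is clear for affine groups, and otherwise
follows from Bochert's theorem \cite[Theorem 5.4A]{dm}.

Call a $j$-set $U$, with $j\in\{3,4\}$, \emph{sparse} if every $(j-1)$-set lies
in at most $\sqrt n$ copies of $U$. We claim that $G$ fails $k$-ir if there are
a sparse set $U$ and an element $g$ with
\[1\le|Ug\setminus U|\le k-1-|U|.\eqno(\dagger)\]
To see this, choose the $k-|U|$ points of a set $\Sigma$ one at a time from
those moved by $g$. At each step avoid $U$, the points already chosen, their
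images under $g$ and $g^{-1}$, and the points which would complete a new copy
of $U$. This excludes at most $3k+k^3\sqrt n<n/4$ points. Then $U$ is solitary
in $U\cup\Sigma$ and $\Sigma\cap\Sigma g=\emptyset$, so
Proposition~\ref{p:one} applies.

A $3$-set meets one of its other copies, since $G$ is primitive. As $k\ge6$,
any sparse $3$-set therefore satisfies $(\dagger)$. For large $n$ there are
three possibilities for $G$.

\subparagraph{Case 3(a):} $G$ is affine of odd non-prime degree, or has socle
$\psl(d,q)$ with $d\ge3$, or is a unitary or Ree group. Then $G$ preserves a
linear space whose lines have between $3$ and $\sqrt n+1$ points. A collinear
triple is sparse.

\subparagraph{Case 3(b):} $G$ is affine of prime degree, or has socle
$\psl(2,q)$ or $\Sz(q)$. The pointwise stabiliser of three points has order at
most $\log_2n$. So a $3$-set lies in at most $24\log_2n$ copies of a given
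$4$-set, and all $4$-sets are sparse. Lemma~\ref{l:arc} provides one which
satisfies $(\dagger)$.

\subparagraph{Case 3(c):} $G$ is affine of even degree, or $G=\Sp(2d,2)$. Then
$\Omega$ is a subset of an affine space over $\GF(2)$ on which $G$ acts. In the
symplectic case this is the space of all $2^{2d}$ quadratic forms with the
given polarisation. The set $\Omega$ has more pairs than the space has points,
so two pairs have the same sum, and $\Omega$ contains an affine plane $U$.
Three points determine a plane, so $U$ is sparse.

If no two copies of $U$ share two points, then a $3$-subset of $U$ is sparse,
and we are done. Otherwise there is a copy $U'$ with $|U'\setminus U|=2$, and
$(\dagger)$ holds for $k\ge7$.

For $k=6$, take $a\in U'\setminus U$, and choose $b$ so that $U\cup\{a,b\}$
contains no plane except $U$. To apply Proposition~\ref{p:two}, we need the
orbits of $G_U$ outside $U$ to have at least four points. In the affine case,
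the translations preserving $U$ ensure this. In the symplectic case, fix
$Q\in U$, and identify $\Omega$ in the usual way with the zeros of $Q$ in $V$,
so that $U$ becomes a subspace $\langle v,w\rangle$. By Witt's theorem, two
zeros outside $U$ which have the same inner products with $v$ and with $w$ lie
in the same $G_U$-orbit. These orbits are large when $d$ is large.
\end{proof}

\section{Individual pairs}\label{s:pairs}

Fleischer and Jack~\cite{fj} showed that regularity of one element of a
transformation semigroup is PSPACE-complete. To control all the elements at
once we use inverse automata, through the following theorem of Birget,
Margolis, Meakin and Weil.

\begin{theorem}[\cite{bmmw}]
Suppose that we are given finite sets $Q_1,\ldots,Q_m$, points
$s_i,f_i\in Q_i$, and an alphabet, closed under inverses, whose letters act on
each $Q_i$ as partial bijections. It is PSPACE-complete to decide whether some
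word maps $s_i$ to $f_i$ for all $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
Membership in a transformation semigroup can be tested in polynomial
space~\cite{kozen}. By running through all pairs of transformations, we can
therefore test regularity in polynomial space.

For hardness, take an instance as above, and let $X$ be the disjoint union of
the sets $Q_i$. Let $c$ be the partial bijection which sends each $f_i$ to
$s_i$ and is undefined elsewhere. Let $N$ be the monoid generated by $c$ and
the letters.

If a word $w$ maps each $s_i$ to $f_i$, then $wcw=c^{-1}$. So $N$ is closed
under inverses, and is regular. Conversely, if $cyc=c$ with $y\in N$, then $y$
maps each $s_i$ to $f_i$. Write $y$ as a product of generators, and let $w$ be
the longest initial segment not involving $c$. Then $w$ maps $s_i$ to a point
of $Q_i$ in the domain of $c$, that is, to $f_i$. So $N$ is regular if and only
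if the instance has a solution.

Adjoin a point to $X$ to receive the undefined values, so that $N$ becomes a
transformation monoid on a set $X'$. List its generators as
$a_0=1,a_1,\ldots,a_l$. On $X'\times\mathbb{Z}/(l+1)$, define
\[(x,i)g=(x,i+1),\qquad(x,i)e=(xa_i,0).\]
Then $e$ is an idempotent, and $eg^ie$ acts on its image as $a_i$. So
$eSe\cong N$, where $S=\langle g,e\rangle$. An element of $eSe$ is regular in
$S$ if and only if it is regular in $eSe$. Every element of $S$ is a power of
$g$ or has the form $g^izg^j$ with $z\in eSe$. Hence $S$ is regular if and only
if $N$ is.
\end{proof}

\section{Problems}

We close with the questions that our arguments leave open.

\begin{problem}
List the groups with the ir property whose support has at most $12$ points.
\end{problem}

\begin{problem}
Classify the groups of large degree with the $k$-ir property for $k=3,4,5$.
For $k=5$ this is connected with the $4$-universal transversal property for
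groups with socle $\psl(2,q)$, which is discussed in \cite[Section 6]{abc}.
\end{problem}

\begin{problem}
Is there an absolute constant $N$ such that, for $n\ge N$ and $6\le k\le n/2$,
every transitive group of degree $n$ with the $k$-ir property contains $A_n$?
\end{problem}

\begin{problem}
Which groups have the $(n-2)$-ir property? Does Theorem~\ref{t:pairs} remain
true for idempotents of rank $n-2$?
\end{problem}

\end{document}
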